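# A short proof that relative hyperbolicity is equivalent to having tree-graded asymptotic cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Druţu–Osin–Sapir characterization of relatively hyperbolic groups. The hard direction reduces to one statement: polygons with boundedly many sides and no shortcuts have bounded size. This statement yields both the hyperbolicity of the relative Cayley graph and bounded coset penetration.

## 1. Introduction

We reprove the central theorem of [DS], where it is Theorem 1.11 and Theorem 8.5.

**Theorem A (Druţu–Osin–Sapir).** *Let $G$ be a finitely generated group with subgroups $H_1,\dots,H_m$. Then $G$ is hyperbolic relative to $H_1,\dots,H_m$ if and only if every asymptotic cone of $G$ is tree-graded with respect to the limits of sequences of left cosets of the $H_i$. In that case each $H_i$ is finitely generated.*

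### Previous proofs

In [DS], the passage from cones to relative hyperbolicity has three stages:

- a theory of projections and of gluing pieces in tree-graded spaces (§2);
- a theory of saturations of quasi-geodesics and polygonal lines (§4);
- case analyses verifying Bowditch's axioms for lines and centres, and then bounded coset penetration (§§8.1–8.2).

The converse is proved in the appendix by Osin and Sapir. It relies on two results of Osin [O1] and on an approximation of simple triangles by simple polygons [DS, §3.4].

Druţu [Dr] and Sisto [S2] later found simpler metric conditions equivalent to the cone condition, and Sisto [S1] extended the theorem to metric spaces. These papers depend on [DS] for the link with cones. Coulon, Hull and Kent [CHK] derive relative hyperbolicity by a different method, using horoballs and a Cartan–Hadamard theorem. They need only one cone, but assume that $G$ is relatively finitely presented.

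### What is new

The contribution is the proof, chiefly that of the hard direction in Sections 3 and 4. It has three steps.

1. In a tree-graded space, every nondegenerate side of a geodesic polygon overlaps another side.
2. An overlap in a cone is witnessed at bounded distance in the group.
3. Hence polygons without shortcuts, whose sides are geodesics or jumps within cosets, have size bounded in terms of their number of sides.

Sections 3 and 4 use no saturations, fat polygons, projection theory or quasi-geodesics.

Sections 5 and 6 complete the equivalence. They use known ideas, credited there, and replace the results quoted by Osin and Sapir with short direct arguments. No result about tree-graded spaces or relatively hyperbolic groups is assumed anywhere.

## 2. Definitions and statement

Let $X$ be a connected graph with path metric $d$. Let $\mathcal A$ be an indexed family of nonempty vertex sets covering all the vertices. Members with different indices count as different.

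Form $\hat X$ from $X$ by joining each two distinct vertices of each $A\in\mathcal A$ by a new edge, called an *$A$-edge*. Its path metric is $\hat d\le d$.

Paths in graphs are edge paths, and as sets we identify them with their vertex sets. We write $N_r(V)$ for the set of vertices at $d$-distance at most $r$ from $V$.

### Relative hyperbolicity

A path in $\hat X$ is *$\lambda$-bi-Lipschitz* if each subpath has length at most $\lambda$ times the $\hat d$-distance between its endpoints. An *$A$-component* of a path is a maximal nontrivial subpath made of $A$-edges. A path is *without backtracking* if it has at most one $A$-component for each $A$. The endpoints of a path $p$ are $p_-$ and $p_+$.

**(BCP)** For each $\lambda\ge1$ there is $a(\lambda)$ with the following property. Let $p,q$ be $\lambda$-bi-Lipschitz paths without backtracking, with $p_-=q_-$ and $d(p_+,q_+)\le1$. Let $s$ be an $A$-component of $p$.

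- If $d(s_-,s_+)\ge a(\lambda)$, then $q$ has an $A$-component.
- If $t$ is an $A$-component of $q$, then $d(s_-,t_-)\le a(\lambda)$ and $d(s_+,t_+)\le a(\lambda)$.

For Theorem A, take $X$ to be a Cayley graph of $G$ for a finite generating set, and $\mathcal A=\bigsqcup_i G/H_i$. (An empty list of subgroups is replaced by the trivial subgroup.) Relative hyperbolicity, as defined in [DS, §8] following Farb [F], means that $\hat X$ is hyperbolic and (BCP) holds.

An *$A$-detour* is a path in $\hat X$ with both endpoints in $A$ and no $A$-edge. We will use the following form of Bowditch's fineness [B1].

**(F)** For each $n$ there is $F(n)$ such that every detour $q$ of length at most $n$ satisfies $d(q_-,q_+)\le F(n)$.

A subpath that begins and ends with $B$-edges can be replaced by at most one $B$-edge. Therefore:

> **(2.1)** A shortest $A$-detour between two given vertices repeats no vertex and has at most one $B$-edge for each $B$.

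### Cones

Fix a nonprincipal ultrafilter $\omega$ on $\mathbb N$. The terms "lim" and "almost surely" refer to $\omega$. A *cone* is an ultralimit of $(X,d/r_n,o_n)$ with $\lim r_n=\infty$. Its *pieces* are the nonempty sets $\lim A_n$ with $A_n\in\mathcal A$.

Every cone is complete and geodesic, and its pieces are closed and cover it. It is *tree-graded* if the following hold.

- **(T0)** Any two points of a piece are joined by a geodesic in that piece.
- **(T1)** If $\lim A_n$ and $\lim B_n$ share two points, then $A_n=B_n$ almost surely.
- **(T2)** Every simple geodesic triangle lies in a piece.

Thus pieces are indexed by sequences. This is the convention used in [DS] and spelled out in [CHK]. Without it, $2\mathbb Z<\mathbb Z$ would contradict Theorem A.

**Theorem B.** *The following are equivalent.*

1. *Every cone of $X$ is tree-graded.*
2. *$\hat X$ is hyperbolic and (F) holds.*
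3. *$\hat X$ is hyperbolic and (BCP) holds.*

Since (3) does not involve $\omega$, it makes no difference whether (1) is required for one ultrafilter or for all.

### General facts used

Apart from basic properties of ultralimits, we use two standard facts.

**Morse lemma** [BH, III.H.1.7]. *In a $\delta$-hyperbolic graph, the Hausdorff distance between a $\lambda$-bi-Lipschitz path and a geodesic with the same endpoints is bounded in terms of $\delta$ and $\lambda$.*

**Guessing geodesics** ([MS]; [B2, Proposition 3.1]). *In a connected graph, choose a path $\eta(x,y)$ from $x$ to $y$ for all vertices $x,y$. Suppose there is $h$ such that:*

- *$\eta(x,y)$ lies within distance $h$ of $\eta(x,z)\cup\eta(z,y)$ for all $x,y,z$;*
- *$\eta(x,y)$ has diameter at most $h$ when $x,y$ are equal or adjacent.*

*Then the graph is hyperbolic.*

The appendix recalls the short proof of the second fact.

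## 3. Overlaps in a tree-graded cone

In this section we work in a tree-graded cone. Polygons need not be simple, and their sides may be points. A *segment* is a geodesic of positive length.

A geodesic *crosses* a piece if it has a subsegment in that piece. Two geodesics *overlap* if they share a subsegment or cross a common piece. By (T1):

> **(3.1)** If $I$ overlaps a geodesic contained in a piece $P$, then $I$ crosses $P$.

**Lemma 1.** *In a geodesic polygon, every subsegment $I$ of a side overlaps one of the other sides.*

*Proof.* Adding trivial sides, we may assume there are at least three. First consider a triangle with sides $\alpha\supseteq I$, $\beta$ and $\gamma$. If $I\subseteq\beta\cup\gamma$, then one of these two closed sets contains a subsegment of $I$, and we are done.

Otherwise, let $[u,v]$ be the closure of a component of $\alpha\setminus(\beta\cup\gamma)$ that meets $I$. The points $u,v$ are joined in $\beta\cup\gamma$ by an arc made of one or two subsegments of $\beta$ and $\gamma$. Together with $[u,v]$ this arc forms a simple geodesic triangle, after subdividing a side if necessary. By (T2) the triangle lies in a piece. That piece is crossed by $I$ and by one of $\beta,\gamma$.

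For larger polygons we use induction. Draw a diagonal $D$ cutting off a triangle formed by the side containing $I$ and an adjacent side. If $I$ overlaps the adjacent side, we are done. Otherwise $I$ overlaps $D$, so $D$ has a subsegment $I'$ lying either in $I$ or in a piece crossed by $I$. By induction, $I'$ overlaps one of the remaining original sides. Then so does $I$, by (3.1) in the second case. ∎

**Lemma 2.** *Let $[a,b]$ be a segment and $[a',b']$ a geodesic, with $d(a,a')$ and $d(b,b')$ at most $d(a,b)/3$. Then $[a,b]$ and $[a',b']$ overlap.*

*Proof.* Complete them to a quadrilateral with geodesics $[a,a']$ and $[b,b']$. The middle fifth of $[a,b]$ misses these two sides. By Lemma 1, it either shares a subsegment with $[a',b']$, and we are done, or has a subsegment $[u,v]$ in a piece $P$. Say $u$ is nearer to $a$.

The paths $u\to a\to a'$ and $v\to b\to b'$ lie in the closed balls $B(a,d(a,u))$ and $B(b,d(b,v))$, which are disjoint. So their last points $u',v'$ in $P$ are distinct.

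Consider the polygon formed by a segment $[u',v']\subseteq P$, the remainders of the two paths, and $[a',b']$. By Lemma 1 and (3.1), some side other than $[u',v']$ crosses $P$. By the choice of $u'$ and $v'$, this side is $[a',b']$. ∎

## 4. From cones to relative hyperbolicity: (1) ⇒ (2)

Assume (1). In this section, geodesics are taken in $X$ or in its cones.

### Overlaps are witnessed at bounded distance

A geodesic of $X$ with endpoints $a\ne b$ *follows* a vertex set $V$ if $d(a,V)$ and $d(b,V)$ are at most $d(a,b)/3$.

> **(4.1)** Suppose that geodesics $U_n$ converge to a geodesic $U$ in a cone, and that a subsegment of $U$ lies in $\lim V_n$. Then almost surely some subgeodesic of $U_n$, avoiding the endpoints of $U_n$, follows $V_n$.

To see this, represent two interior points of the subsegment by vertices of $U_n$. Their distance is comparable to $r_n$, while their distances to $V_n$ are $o(r_n)$.

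Parts (a) and (c) of the next lemma are versions of property $(\alpha_2)$ and of quasiconvexity in [DS, §4].

**Lemma 3.** *There is an integer $M\ge0$ such that:*

- **(a)** *a geodesic that follows $A\in\mathcal A$ meets $N_M(A)$;*
- **(b)** *if a geodesic $U$ follows a geodesic $V$, then some $N_M(A)$ with $A\in\mathcal A$ meets both;*
- **(c)** *a geodesic with endpoints in $N_M(A)$ lies in $N_{3M+3}(A)$.*

*Proof.* Call a pair $(U,V)$ *minimal* if $U$ follows $V$ but no proper subgeodesic of $U$ does. It suffices to prove (a) and (b) for minimal pairs.

Suppose that $(U_n,V_n)$ are minimal pairs whose lengths $r_n=|U_n|$ tend to infinity, where the $V_n$ are all members of $\mathcal A$ or all geodesics. Take the cone with scale $r_n$, based at an endpoint of $U_n$. Then $U=\lim U_n$ has length 1.

Let $a',b'$ be limits of points of $V_n$ nearest to the endpoints of $U_n$. Join them by a geodesic $J\subseteq\lim V_n$, using (T0) in the first case and a limit of subgeodesics of $V_n$ in the second. By Lemma 2, $U$ overlaps $J$. By (4.1) and minimality, no subsegment of $U$ lies in $\lim V_n$.

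(a) If $V_n\in\mathcal A$, this contradicts (3.1). So $|U|$ is bounded over all minimal pairs $(U,A)$. Since $d(U,A)\le|U|/3$, part (a) holds with some constant $M_0$.

(b) If the $V_n$ are geodesics, then $U$ and $J$ must cross a common piece $\lim A_n$. By (4.1) and (a), almost surely $N_{M_0}(A_n)$ meets both $U_n$ and $V_n$. So $|U|$ is bounded over the minimal pairs for which (b) fails with constant $M_0$. These pairs therefore satisfy $d(U,V)\le M_1$ for some $M_1$. As $\mathcal A$ covers the vertices, any integer $M\ge\max(M_0,M_1)$ works.

(c) A maximal subgeodesic outside $N_M(A)$ has its endpoints at distance $M+1$ from $A$. By (a) it does not follow $A$, so its length is less than $3(M+1)$. Each of its vertices is within half that length of an endpoint. ∎

### Polygons without shortcuts are bounded

Write $A^+=N_M(A)$. A *necklace* is a cyclic sequence of sides, each starting where the previous one ends. Each side is of one of two types:

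- a *strand*, which is a geodesic of $X$, possibly a single vertex;
- a *jump*, which consists of a label $A\in\mathcal A$ and an ordered pair of vertices of $A^+$, possibly equal.

The *length* of a side is the $d$-distance between its endpoints. A necklace is *reduced* if:

- **(R1)** different jumps have different labels;
- **(R2)** whenever $A^+$ contains an interior vertex of a strand, $A$ labels no jump and $A^+$ meets no other strand.

**Lemma 4.** *For each $k$ there is $L(k)$ such that, in a reduced necklace with at most $k$ sides, every side has length at most $L(k)$.*

*Proof.* Otherwise there are reduced necklaces, all with the same number and types of sides, whose longest sides have lengths $r_n\to\infty$. Take the cone with scale $r_n$, based on these necklaces.

The strands converge to geodesics. For a jump with labels $A_n$, join the limits of its endpoints by a geodesic in the piece $\lim A_n$. This gives a geodesic polygon with a side of length 1. By Lemma 1, two of its sides overlap. There are three cases.

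- *Two jumps.* By (3.1) their pieces share a segment. By (T1) their labels agree almost surely, contradicting (R1).
- *A strand and a jump labelled $A_n$.* By (3.1) the limit strand crosses $\lim A_n$. By (4.1) and Lemma 3(a), almost surely $A_n^+$ contains an interior vertex of the strand, contradicting (R2).
- *Two strands.* If their limits cross a common piece, apply (4.1) and Lemma 3(a) to each. If they share a subsegment, apply (4.1) and Lemma 3(b). Either way, almost surely some $A_n^+$ contains an interior vertex of one strand and meets the other, contradicting (R2). ∎

### Proof of (F)

Suppose $x,y\in A$ are joined by an $A$-detour of length at most $n$, and take a shortest one. Regard its edges from $X$ as strands and its other edges as jumps. Close it up with a jump labelled $A$.

This necklace satisfies (R1) by (2.1). It satisfies (R2) because no strand has an interior vertex. Hence $d(x,y)\le L(n+1)$.

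### Proof that $\hat X$ is hyperbolic

As in [KR], we apply the guessing geodesics lemma to $\hat X$, taking $\eta(x,y)$ to be a geodesic of $X$. If $\hat d(x,y)\le1$, then $\eta(x,y)$ has $\hat d$-diameter at most $6M+7$, by Lemma 3(c).

It remains to bound $\hat d(p,\sigma\cup\tau)$, where $\gamma,\sigma,\tau$ are the sides of a geodesic triangle in $X$ and $p\in\gamma$.

Consider the necklaces made of two or three strands alternating with jumps, in which one strand $s$ is a subgeodesic of $\gamma$ containing $p$ and the other strands lie in $\sigma\cup\tau$. The triangle itself is one, with trivial jumps at its corners. Choose one that minimizes the sum of the numbers of vertices of its strands.

Suppose first that the two jumps adjacent to $s$ have the same label $A$. Then $p\in N_{3M+3}(A)$ by Lemma 3(c), and $A^+$ meets $\sigma\cup\tau$. So $\hat d(p,\sigma\cup\tau)\le4M+4$.

Otherwise, we claim that the necklace is reduced.

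If (R1) fails, there are three strands, and two jumps with the same label flank a strand other than $s$. Replacing these three sides by one jump contradicts minimality.

If (R2) fails, some $A^+$ contains an interior vertex $w$ of one strand and a vertex $w'$ of another. This includes the case that $A$ labels a jump, since each jump touches two strands. Cut the necklace in two along a jump labelled $A$ between $w$ and $w'$. Each of the two resulting necklaces has two or three strands. Each has fewer strand vertices, because $w$ is interior. One of them retains a part of $s$ containing $p$, contradicting minimality.

Lemma 4 now gives $|s|\le L(6)$. An endpoint of $s$ is one jump away from $\sigma\cup\tau$, so
$$\hat d(p,\sigma\cup\tau)\le L(6)+2M+1.$$
This proves (1) ⇒ (2). ∎

## 5. Bounded coset penetration: (2) ⇔ (3)

For groups this equivalence is known [Da, O1], and the next lemma is a special case of Osin's estimate for polygons ([O2]; [DGO, Proposition 4.14]).

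**Lemma 5.** *Assume (2). For each $\lambda\ge1$ there is $C(\lambda)\ge1$ such that $d(q_-,q_+)\le C(\lambda)$ for every detour $q$ made of at most five $\lambda$-bi-Lipschitz paths.*

*Proof.* Let $q$ be such an $A$-detour, and measure distances in $\hat X$. By the Morse lemma and the thinness of geodesic hexagons, there is an integer $D=D(\lambda)$ such that a geodesic joining the endpoints of any subpath of $q$ lies within $D$ of that subpath. Put $R=D+2$.

The path $q$ visits vertices of the closed ball $B(q_-,R)$ at most $5(2\lambda R+1)$ times, and it begins and ends in this ball. Consecutive visits are joined either by an edge of $q$ or by a subpath staying at distance at least $R$ from $q_-$.

Replace each subpath of the second kind by a geodesic. This geodesic has length at most $2R$. It stays at distance at least 2 from $q_-$, so it misses $A$. We obtain an $A$-detour with the same endpoints and length at most $10R(2\lambda R+1)$. Now apply (F). ∎

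**(2) ⇒ (3).** Let $p=p_1sp_2$ and $q$ be as in (BCP). Let $e$ be a path of length at most 1 in $X$ from $q_+$ to $p_+$.

If $q$ has no $A$-component, then $p_1^{-1}qep_2^{-1}$ is an $A$-detour from $s_-$ to $s_+$. If $q=q_1tq_2$ with $t$ an $A$-component, then $p_1^{-1}q_1$ is an $A$-detour from $s_-$ to $t_-$, and $q_2ep_2^{-1}$ is one from $t_+$ to $s_+$. By Lemma 5, $a(\lambda)=C(\lambda)+1$ works.

**(3) ⇒ (2).** Suppose distinct $x,y\in A$ are joined by an $A$-detour of length at most $n$. By (2.1), a shortest one is $n$-bi-Lipschitz and without backtracking. Comparing it with the $A$-edge from $x$ to $y$, (BCP) gives $d(x,y)<a(n)$. ∎

## 6. From relative hyperbolicity to cones: (2) ⇒ (1)

Assume (2), and put $C=C(1)$. Call geodesics of $\hat X$ *relative geodesics*. A relative geodesic has at most one $A$-edge for each $A$.

Part (a) of the next lemma is due to Osin [O1]. Part (b), and its use in proving (T2), come from the Osin–Sapir appendix to [DS].

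**Lemma 6.** *There is $\nu$ such that:*

- **(a)** *each side of a relative geodesic triangle lies in $N_\nu(Y)$, where $Y$ is the union of the other two sides;*
- **(b)** *if $q$ is a path in $\hat X$ of length at most $2^j$, then every relative geodesic with the same endpoints lies in $N_{\nu j}(q)$.*

*Proof.* (a) Let $v$ be a vertex of the side. By hyperbolicity, a relative geodesic $\rho$ of length at most a constant $\delta$ joins $v$ to a vertex $w\in Y$. We claim that each edge $uu'$ of $\rho$, oriented away from $v$, satisfies
$$d(u,u')\le C\quad\text{or}\quad d(u,Y)\le C.$$
Walking along $\rho$ then gives $d(v,Y)\le\delta C$.

The claim is clear for edges of $X$, so let $uu'$ be an $A$-edge. The vertex $v$ splits its side into two parts, one of which has no $A$-edge. Travel from $u$ back along $\rho$ to $v$, along that part to its end, along $Y$ to $w$, and back along $\rho$ to $u'$. This path consists of at most five relative geodesics.

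If it has no $A$-edge, Lemma 5 gives $d(u,u')\le C$. Otherwise its first $A$-edge lies on $Y$. Lemma 5, applied to the part before that edge, gives $d(u,Y)\le C$.

(b) The case $j=0$ is trivial. In general, bisect $q$ and use (a) and induction. ∎

Now fix a cone, with scale $r_n$.

**Lemma 7.** *Let $a=\lim a_n$ and $b=\lim b_n$, and let $v_n$ be a vertex on a relative geodesic from $a_n$ to $b_n$. Then $\lim v_n$ exists and lies on every continuous path from $a$ to $b$.*

*Proof.* Take such a path and $\varepsilon>0$. Choose points $a=z^0,\dots,z^k=b$ on it with consecutive distances less than $\varepsilon$. Represent them by vertices $z^i_n$, with $z^0_n=a_n$ and $z^k_n=b_n$, and join consecutive ones by geodesics of $X$.

The resulting path has length $O(r_n)$. By Lemma 6(b), almost surely $v_n$ is within $d$-distance $\varepsilon r_n+O(\log r_n)$ of some $z^i_n$. So $\lim v_n$ exists and is within $\varepsilon$ of the given path. That path is compact and $\varepsilon$ is arbitrary. ∎

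**Proof of (T0).** We show that every arc with endpoints $a,b$ in a piece $P=\lim A_n$ lies in $P$. Represent $a,b$ by $a_n,b_n\in A_n$, and let $c=\lim c_n$ be a point of the arc.

Let $u_n,v_n$ be the first vertices in $A_n$ on relative geodesics from $c_n$ to $a_n$ and to $b_n$. The path $u_n\to c_n\to v_n$ is an $A_n$-detour, so $d(u_n,v_n)\le C$ by Lemma 5. By Lemma 7, the point $\lim u_n=\lim v_n\in P$ lies on both subarcs into which $c$ divides the arc. So it equals $c$.

**Proof of (T1).** Let $x,x'\in\lim A_n\cap\lim B_n$, with $A_n\ne B_n$ almost surely. Write $x=\lim a_n=\lim b_n$ with $a_n\in A_n$ and $b_n\in B_n$. Let $u_n$ be the first vertex in $A_n$ on a relative geodesic from $b_n$ to $a_n$. Lemma 7, applied to the constant path, gives $\lim u_n=x$.

Define $b'_n,u'_n$ in the same way for $x'$. The path $u_n\to b_n\to b'_n\to u'_n$, whose middle part is a $B_n$-edge or trivial, is an $A_n$-detour. By Lemma 5, $d(u_n,u'_n)\le C$, so $x=x'$.

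**Proof of (T2).** Let $a=\lim a_n$ and $b=\lim b_n$ be distinct points of a simple loop. On a relative geodesic from $a_n$ to $b_n$, let $v_n$ be the last vertex with $d(a_n,v_n)\le d(a_n,b_n)/2$, and let $w_n$ be the next vertex.

By Lemma 7, $\lim v_n$ and $\lim w_n$ lie on both arcs of the loop between $a$ and $b$, so they belong to $\{a,b\}$. By the choice of $v_n$, we get $\lim v_n=a$ and $\lim w_n=b$. Hence almost surely $v_nw_n$ is not an edge of $X$, so it is an $A_n$-edge for some $A_n$. Thus $a,b\in\lim A_n$, and by the proof of (T0) both arcs lie in this piece.

This completes the proof of Theorem B. ∎

**Proof of Theorem A.** The equivalence is (1) ⇔ (3) for a Cayley graph and the family of cosets. By Lemma 3(c), a geodesic from $1$ to any $h\in H_i$ lies in $N_{3M+3}(H_i)$. Replacing its vertices by nearest elements of $H_i$ writes $h$ as a product of elements of $H_i$ of length at most $6M+7$. So $H_i$ is finitely generated. ∎

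## Appendix. Proof of the guessing geodesics lemma

This is the standard argument, as in [B2]. By bisection, $\eta(x,y)$ lies within $h(j+1)$ of any path from $x$ to $y$ of length at most $2^j$.

Fix a geodesic. Let $t$ be the maximum of $d(w,[x,y])$ over its subgeodesics $[x,y]$ and vertices $w\in\eta(x,y)$. Take $x,y,w$ attaining it, and let $z\in[x,y]$ be nearest to $w$. Put $\ell=2t+2h+1$, and let $[x',y']$ be the part of $[x,y]$ within $\ell$ of $z$.

If $x'\ne x$, then $d(w,\eta(x,x'))\ge\ell-2t>2h$, and similarly at the other end. So $w$ is within $2h$ of $\eta(x',y')$. Therefore
$$t\le2h+h\bigl(\log_2(2\ell)+2\bigr),$$
which bounds $t$ by a constant $t_0=t_0(h)$.

Thus $\eta(x,y)$ lies within $t_0$ of any geodesic $[x,y]$. Conversely, for any $z\in[x,y]$, the path $\eta(x,y)$ passes from the $t_0$-neighbourhood of $[x,z]$ to that of $[z,y]$, so it comes within $3t_0+1$ of $z$. Since $\eta$-triangles are uniformly thin, so are geodesic triangles. ∎
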